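\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,bbm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\EE{\mathbbm{E}}
\def\Id{\mathbbm{1}}
\def\P{\mathcal{P}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Low-Rank Matrix Recovery in Any Basis,\\ One Coefficient at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Gross's theorem that trace-norm minimization recovers an $n\times n$ matrix of rank $r$ and coherence $\nu$ from $O(nr\nu\ln^2 n)$ random coefficients in any operator basis. The proof uses no dual certificate, no golfing scheme and no matrix concentration inequality. We minimize an entropy-like function over a convex set of possible reconstruction errors, and show that each new coefficient raises the minimum on average, until the set is empty. The only probabilistic tools are Markov's inequality and the union bound. In a separate section, not needed for this proof, we remove one logarithmic factor from the theorem.
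\end{abstract}

\section{Introduction}

Cand\`es and Recht \cite{CR} and Cand\`es and Tao \cite{CT} showed that a convex program can reconstruct a low-rank matrix from a small random subset of its entries. Building on \cite{GLFBE}, Gross \cite{Gross} extended this to coefficients in an arbitrary basis and shortened the proof considerably. His ``golfing scheme'' is still the textbook route to the result \cite[Sec.~16.4]{BSS}.

All these proofs construct a dual certificate, that is, a matrix which witnesses the optimality of the true solution. We instead watch the wrong solutions disappear as the coefficients are revealed. This reduces the theorem to a deterministic trace inequality and an average over a single random index.

\subsection{Setting and main results}

We use the setting of \cite{Gross}. Let $\rho$ be a Hermitian $n\times n$ matrix of rank $r$. To exclude trivial cases, assume $n\ge2$ and $r\ge1$. Let $\{w_a\}_{a=1}^{n^2}$ be a basis of the Hermitian matrices, orthonormal for $(\sigma_1,\sigma_2)=\tr\sigma_1^\dagger\sigma_2$. We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms. Given a uniformly random $m$-element set $\Omega\subset[1,n^2]$, one solves
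\begin{equation}\label{eq:program}
\min\|\sigma\|_1\quad\text{subject to}\quad (w_a,\sigma)=(w_a,\rho)\ \ \forall a\in\Omega.
\end{equation}

Let $P$ be the orthogonal projection onto the range of $\rho$. The map
\[
\P_T\sigma=P\sigma+(\Id-P)\sigma P
\]
is the orthogonal projection onto a space $T$ of matrices of rank at most $2r$. Put $\sigma_T=\P_T\sigma$ and $\sigma_\perp=\sigma-\sigma_T=(\Id-P)\sigma(\Id-P)$. The matrix $E=\sign\rho$, with $\sign 0=0$, lies in $T$ and has $\|E\|_2^2=r$.

\begin{definition}[Coherence \cite{Gross}]
The matrix $\rho$ has coherence $\nu$ if
\begin{equation}\label{eq:fourier}
\|w_a\|^2\le \nu/n\quad\text{for all }a,
\end{equation}
or if
\begin{equation}\label{eq:general}
\|\P_Tw_a\|_2^2\le\frac{2\nu r}{n}\ \text{ and }\ (w_a,E)^2\le\frac{\nu r}{n^2}\quad\text{for all }a.
\end{equation}
\end{definition}

Bases satisfying \eqref{eq:fourier} are said to be of \emph{Fourier type}. We refer to \eqref{eq:general} as the \emph{general case}. Our purpose is to prove the following statement, which is Theorem~3 of \cite{Gross}.

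\begin{theorem}[Main result]\label{thm:main}
There is an absolute constant $c$ with the following property. If $\rho$ has coherence $\nu$, $\beta>0$, and
\[
m\ge c\,nr\nu(1+\beta)\ln^2n,
\]
then $\rho$ is the unique solution of \eqref{eq:program} with probability at least $1-n^{-\beta}$.
\end{theorem}

Section~\ref{sec:main} contains the entire proof. It shows that $m\ge2400\,nr\nu(19+\beta)\ln^2n$ suffices. We have preferred short estimates to small constants, and this constant is larger than the one computed in \cite{Gross}. Admitting some standard inequalities as tools, we obtain a better bound in Section~\ref{sec:refined}.

\begin{theorem}[One logarithm]\label{thm:refined}
If $\rho$ has coherence $\nu$, then $\rho$ is the unique solution of \eqref{eq:program} except with probability at most
\[
4n^2\exp\Big(-\frac{m}{128\,nr\nu}\Big).
\]
\end{theorem}

This implies Theorem~\ref{thm:main} with the explicit constants of \cite{Gross}. For Fourier-type bases, a bound with a single logarithm is \cite[Thm.~4]{Gross}. The general case was left open at the end of \cite[Sec.~III-B]{Gross}.

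\subsection{Examples}

The normalized Pauli basis satisfies \eqref{eq:fourier} with $\nu=1$, whatever $\rho$ is. In matrix completion the $w_a$ are symmetrized matrix units. Their operator norms are of order one, so one uses \eqref{eq:general}, which holds when the diagonal entries of $P$ and all entries of $E$ are small. See \cite[Sec.~I-B]{Gross} for both examples.

\subsection{Intuition}

The perturbations of $\rho$ that do not increase the trace norm lie in a convex cone. Each revealed coefficient cuts this cone with a hyperplane, and we want only the origin to survive.

Consider a bounded convex piece of the cone that avoids the origin. Let $Z$ be its surviving point nearest to the origin, as measured by a convex function $\Phi$. Incoherence says that $Z$ is spread over many coefficients, so the next hyperplane has a fair chance of missing $Z$ by a fair margin. The nearest surviving point must then move, and the curvature of $\Phi$ makes the minimum rise. The minimum doubles roughly every $nr\nu\ln n$ samples. Since $\Phi$ varies only by a polynomial factor on the piece, nothing is left after $O(\ln n)$ doublings.

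\subsection{Novel approaches}

The golfing proof derives an operator Bernstein inequality from the Golden--Thompson inequality. It then establishes three tail bounds \cite[Lemmas~5, 9 and~10]{Gross}, shows that an approximate certificate together with a near-isometry on $T$ implies uniqueness, and builds that certificate recursively from independent batches. Our proof of Theorem~\ref{thm:main} differs as follows.
\begin{enumerate}
\item No sum of random matrices is formed. The Bernstein inequality and the three tail bounds give way to Lemma~\ref{lem:trace}, which follows from Taylor's formula and Cauchy--Schwarz.
\item There is no certificate, and hence no batches and no residual whose incoherence must be maintained.
\item Injectivity on $T$ needs no separate argument, since the cone is eliminated as a whole.
\item Coherence enters only through a deterministic check of the three inequalities \eqref{eq:spread}.
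\end{enumerate}

\subsection{Previous proofs and some related work}

The simplest earlier proofs known to us are the golfing arguments of \cite{Gross} and, for matrix entries, of Recht \cite{Recht}; see also \cite{BSS,Fuchs}. For matrix entries, Chen \cite{Chen} removed the condition on $E$, and Ding and Chen \cite{DC} reduced the logarithmic factor. Hariri \cite{Hariri} and Yan et al.\ \cite{Yan} recently reached the optimal single logarithm, again without a condition on $E$. For that basis their results are stronger than ours. They rest on finer analyses of dual certificates. For Fourier-type bases, Liu \cite{Liu} avoids certificates by proving a restricted isometry property, which takes chaining and $O(nr\ln^6n)$ samples.

Several of our ingredients are borrowed. Sampling with replacement, inequality \eqref{eq:subgradient} and the second-moment identities in Section~\ref{sec:general} all occur in \cite{Gross}. Reducing recovery to a statement about a cone is standard \cite{CRPW,Fuchs}. Following an entropy minimum as constraints accumulate is the way totally corrective boosting is analyzed \cite{WLR}; see \cite{TRW} for entropy projections of matrices. Averaging the progress made by one random equation is familiar from the randomized Kaczmarz method \cite{SV}. Our $\Phi$ is a variant of the hyperbolic entropy of Ghai, Hazan and Singer \cite{GHS}. The first half of the proof of Lemma~\ref{lem:trace} is the usual argument for Klein's inequality \cite{Carlen}, and imitates the comparison of relative entropy with Hellinger distance. Burstein, Iosevich and Krause \cite{BIK} use an entropy potential for subsampled Fourier matrices in a different way, namely to count approximations before a union bound.

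We have not found Proposition~\ref{prop:cone}, or a proof of Theorem~\ref{thm:main} along these lines, in the literature.

\section{Main proof}\label{sec:main}

\subsection{The ensemble and the cone}

Put $N=n^2$ and draw $A_1,\dots,A_m$ independently and uniformly from $[1,N]$. Filling up $\{A_1,\dots,A_m\}$ to size $m$ with random unused indices produces a uniform $m$-element set $\Omega$. We generate $\Omega$ in this way.

For Hermitian $\Delta$, the matrices $E$ and $\sign\Delta_\perp$ have orthogonal ranges, so their sum has operator norm at most one. Hence
\begin{align}
\|\rho+\Delta\|_1&\ge(E+\sign\Delta_\perp,\rho+\Delta)\nonumber\\
&=\|\rho\|_1+(E,\Delta)+\|\Delta_\perp\|_1.\label{eq:subgradient}
\end{align}
Thus, if $\rho$ is not the unique solution of \eqref{eq:program}, the closed convex cone
\[
K_\rho=\{\Delta:\ \|\Delta_\perp\|_1\le-(E,\Delta)\}
\]
contains some $\Delta\ne0$ with $(w_{A_k},\Delta)=0$ for all $k\le m$. We call the existence of such a $\Delta$ \emph{failure}.

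\subsection{Further layout of the proof}

The probability of failure is controlled by a general fact about cones.

\begin{proposition}\label{prop:cone}
Let $K$ be a closed convex cone of Hermitian $D\times D$ matrices, $D\ge2$. Let $B_1,\dots,B_N$ be Hermitian $D\times D$ matrices and let $\theta>0$. Suppose that for each nonzero $Z\in K$ there are real multiples $H_a$ of the $B_a$ such that
\begin{equation}\label{eq:spread}
\sum_a(H_a,Z)\ge\|Z\|_1,\quad \sum_aH_a^2\le\theta\Id,\quad\|H_a\|\le\theta.
\end{equation}
Then the probability that some nonzero $Z\in K$ is orthogonal to $B_{A_1},\dots,B_{A_m}$ is at most
\[
2D^6\exp\Big(-\frac{m}{100\,N\theta\ln D}\Big).
\]
\end{proposition}

We prove this in Sections~\ref{sec:trace} and~\ref{sec:step}. In Sections~\ref{sec:fourier} and~\ref{sec:general} we check that either form of coherence yields \eqref{eq:spread} with $\theta=8\nu r/n$.

\subsection{A trace inequality}\label{sec:trace}

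Let $f(x)=x\arsinh x$ and $\Phi(Z)=\tr f(Z)$. Note that
\[
f''(x)=(1+x^2)^{-1/2}+(1+x^2)^{-3/2}\ge(1+x^2)^{-1/2}.
\]
The next lemma quantifies the cost of moving away from a minimizer of $\Phi$.

\begin{lemma}\label{lem:trace}
Let $Z$ minimize $\Phi$ on a convex set of Hermitian matrices, let $Z'$ belong to that set, and put $g=\Phi(Z')-\Phi(Z)$. If $H$ is Hermitian and $\|H\|\le\theta$, then
\[
|(H,Z'-Z)|\le10\,\theta g+\frac1{4\theta}\tr\big(H^2\sqrt{\Id+Z^2}\big).
\]
\end{lemma}

\begin{IEEEproof}
For real $x$, let $s(x)$ be the square root of $x+\ii$ in the first quadrant. For $\xi$ between $x$ and $y$,
\[
|s(x)+s(y)|^2\ge|s(x)|^2+|s(y)|^2\ge\sqrt{1+\xi^2}.
\]
Since $x-y=s(x)^2-s(y)^2$, Taylor's formula gives, for some such $\xi$,
\begin{align}
f(x)-f(y)-f'(y)(x-y)&=\tfrac12f''(\xi)(x-y)^2\nonumber\\
&\ge\tfrac12|s(x)-s(y)|^2.\label{eq:scalar}
\end{align}

Set $S=s(Z)$ and $W=s(Z')-S$. Let $\{\phi_j\}$ and $\{\psi_k\}$ be orthonormal eigenbases of $Z'$ and $Z$, with eigenvalues $x_j$ and $y_k$. Then $\langle\phi_j,W\psi_k\rangle=(s(x_j)-s(y_k))\langle\phi_j,\psi_k\rangle$. Summing \eqref{eq:scalar} over the pairs $(x_j,y_k)$ with weights $|\langle\phi_j,\psi_k\rangle|^2$, we get
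\[
\tfrac12\|W\|_2^2\le g-(f'(Z),Z'-Z)\le g.
\]
The last step holds because $(f'(Z),Z'-Z)$ is the derivative of $\Phi$ at the minimizer $Z$ in the direction of $Z'$.

Next, $Z'-Z=(S+W)^2-S^2=SW+WS+W^2$. As $SS^\dagger=S^\dagger S=\sqrt{\Id+Z^2}$, both $\|HS\|_2^2$ and $\|SH\|_2^2$ equal $v=\tr(H^2\sqrt{\Id+Z^2})$. By Cauchy--Schwarz,
\begin{align*}
|(H,Z'-Z)|&\le2\sqrt v\,\|W\|_2+\theta\|W\|_2^2\\
&\le\frac v{4\theta}+5\theta\|W\|_2^2\le\frac v{4\theta}+10\,\theta g.
\end{align*}
\end{IEEEproof}

\subsection{Adding one coefficient}\label{sec:step}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:cone}]
Let $u$ run through an orthonormal basis of the Hermitian $D\times D$ matrices and its negatives. A matrix with $\|Z\|_2=D^2$ has $(u,Z)\ge D$ for some $u$. So every ray of $K$ meets one of the $2D^2$ compact convex sets
\[
C_0=\{Z\in K:\ \|Z\|_2\le D^2,\ (u,Z)\ge D\}.
\]
Fix one of them. Each $Z\in C_0$ has $\|Z\|_1\ge\|Z\|_2\ge D$ and $\sqrt2\le\|Z\|\le D^2$. Using $f(\sqrt2)>1$ and $0\le f(x)\le\min\{x^2,|x|\ln(1+2|x|)\}$, we find
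\begin{equation}\label{eq:range}
1\le\Phi(Z)\le D^4,\qquad\Phi(Z)+\|Z\|_1\le5\|Z\|_1\ln D.
\end{equation}
Define
\[
C_k=\{Z\in C_{k-1}:(B_{A_k},Z)=0\},\qquad V_k=\min_{C_k}\Phi,
\]
with $V_k=\infty$ if $C_k$ is empty.

Condition on $A_1,\dots,A_k$ and suppose that $C_k\ne\emptyset$. Let $Z$ attain $V_k$, put $t=\|Z\|_1$, and take the $H_a$ from \eqref{eq:spread}. Let $V^a$ be the value of $V_{k+1}$ when $A_{k+1}=a$, and put $g_a=\min\{V^a-V_k,\,t\}$. Then
\begin{equation}\label{eq:each}
(H_a,Z)\le10\,\theta g_a+\frac1{4\theta}\tr\big(H_a^2\sqrt{\Id+Z^2}\big).
\end{equation}
If $g_a=t$, this follows from $(H_a,Z)\le\theta t$. Otherwise $V^a$ is attained at some $Z'\in C_k$ with $(H_a,Z')=0$, and \eqref{eq:each} is Lemma~\ref{lem:trace}.

Sum \eqref{eq:each} over $a$. By \eqref{eq:spread} and $\tr\sqrt{\Id+Z^2}\le D+t\le2t$,
\[
t\le10\,\theta\sum_ag_a+\frac t2,\qquad\text{so}\qquad\sum_ag_a\ge\frac t{20\,\theta}.
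\]
Also, by $g_a\le t$ and \eqref{eq:range},
\[
\frac{V_k}{V^a}\le1-\frac{g_a}{V_k+g_a}\le1-\frac{g_a}{5t\ln D}.
\]
Averaging over $a$ gives
\[
\EE\Big[\frac1{V_{k+1}}\,\Big|\,A_1,\dots,A_k\Big]\le\frac{e^{-\gamma}}{V_k},\qquad\gamma=\frac1{100\,N\theta\ln D}.
\]
This holds trivially when $C_k$ is empty. Hence $\EE[1/V_m]\le e^{-\gamma m}$. If $C_m\neq\emptyset$, then $1/V_m\ge D^{-4}$, which by Markov's inequality has probability at most $D^4e^{-\gamma m}$. The union bound over $u$ finishes the proof.
\end{IEEEproof}

\subsection{The cone: bases of Fourier type}\label{sec:fourier}

Assume \eqref{eq:fourier}, and take $K=K_\rho$, $B_a=w_a$ and $D=n$. For $\Delta\in K_\rho$ we have $\|\Delta_T\|_1\le\sqrt{2r}\|\Delta_T\|_2$ and $\|\Delta_\perp\|_1\le\sqrt r\|\Delta_T\|_2$. Therefore
\begin{equation}\label{eq:lowrank}
\|\Delta\|_1^2\le6r\|\Delta_T\|_2^2\le6r\|\Delta\|_2^2.
\end{equation}
For $\Delta\neq0$ choose
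\[
H_a=\frac{\|\Delta\|_1}{\|\Delta\|_2^2}\,(w_a,\Delta)\,w_a.
\]
Parseval's identity gives $\sum_a(H_a,\Delta)=\|\Delta\|_1$ and $\sum_a\|H_a\|^2\le6\nu r/n$. From $|(w_a,\Delta)|\le\|w_a\|\|\Delta\|_1$ we get $\|H_a\|\le6\nu r/n$. So \eqref{eq:spread} holds with $\theta=8\nu r/n$.

\subsection{The cone: general case}\label{sec:general}

Assume \eqref{eq:general} and put $\mu=\sqrt{\nu r}/n$. Since $r=\sum_a(w_a,E)^2\le\nu r$, we have $\nu\ge1$ and thus $\mu\le\nu r/n$.

The bound on $E$ suggests measuring $\Delta$ by the $\ell_1$-norm of its coefficients. To make this a trace norm, let $d(\sigma)$ be the $N\times N$ diagonal matrix with entries $(w_b,\sigma)$. Define block-diagonal matrices of size $D=n+N$ by
\[
L\Delta=\Delta_\perp\oplus\mu\,d(\Delta),\qquad B_a=2\big(\mu w_a\oplus d(\P_Tw_a)\big).
\]
The map $L$ is linear and injective, so $K=LK_\rho$ is a closed convex cone. By Parseval's identity,
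\[
(B_a,L\Delta)=2\mu(w_a,\Delta_\perp)+2\mu(\P_Tw_a,\Delta)=2\mu(w_a,\Delta).
\]
Failure is therefore exactly the event in Proposition~\ref{prop:cone}.

For $\Delta\in K_\rho$ we have $\|\Delta_\perp\|_1\le|(E,\Delta)|\le\mu\sum_a|(w_a,\Delta)|$, whence
\begin{equation}\label{eq:l1}
\|L\Delta\|_1\le2\mu\sum_a|(w_a,\Delta)|=\sum_a|(B_a,L\Delta)|.
\end{equation}
This is the first condition in \eqref{eq:spread}, with $H_a=\pm B_a$.

For the second, let $\psi$ be a unit vector and $\{e_j\}$ the standard basis. By Bessel's inequality,
\[
\sum_a\|w_a\psi\|^2=\sum_{j=1}^n\sum_a|(w_a,\psi e_j^\dagger)|^2\le n,
\]
so $\mu^2\sum_aw_a^2\le(\nu r/n)\Id$. The $b$th diagonal entry of $\sum_ad(\P_Tw_a)^2$ is $\|\P_Tw_b\|_2^2\le2\nu r/n$. Thus $\sum_aB_a^2\le(8\nu r/n)\Id$.

For the third, $\|\mu w_a\|\le\nu r/n$ and $|(w_b,\P_Tw_a)|\le\|\P_Tw_b\|_2\|\P_Tw_a\|_2\le2\nu r/n$. Thus $\|B_a\|\le4\nu r/n$.

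In both cases, then, Proposition~\ref{prop:cone} applies with $N\theta=8nr\nu$ and $D\le n^3$. The probability of failure is at most
\[
n^{19}\exp\Big(-\frac m{2400\,nr\nu\ln n}\Big),
\]
which is at most $n^{-\beta}$ once $m\ge2400\,nr\nu(19+\beta)\ln^2n$. This proves Theorem~\ref{thm:main}.\hfill$\blacksquare$

\section{Refined methods and generalizations}\label{sec:refined}

Nothing in this section is used above. The first two parts prove Theorem~\ref{thm:refined}.

\subsection{Tighter bounds for Fourier-type bases}

We repeat the argument of Section~\ref{sec:step} with a function that is more strongly curved along $T$. The tool is the inequality of Ball, Carlen and Lieb \cite{BCL} for Schatten norms with $1<q\le2$:
\[
\tfrac12\big(\|X+Y\|_q^2+\|X-Y\|_q^2\big)\ge\|X\|_q^2+(q-1)\|Y\|_q^2.
\]
Take $q=1+1/(2\ln n)$, so that $\|\sigma\|_1\le\sqrt e\,\|\sigma\|_q$, and put
\[
\tau(\Delta)=r\|\Delta_T\|_2^2,\qquad\Psi(\Delta)=2\ln n\,\|\Delta_\perp\|_q^2+\tau(\Delta).
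\]
A nonzero $\Delta\in K_\rho$ can be scaled so that $\max\{-(E,\Delta),\sqrt{\tau(\Delta)}/n\}=1$. It then lies in one of the $2n^2+1$ compact convex sets
\[
C_0=\{\Delta\in K_\rho:\|\Delta_\perp\|_1\le1,\ \tau(\Delta)\le n^2,\ (u,\Delta_T)\ge1\},
\]
where $u=-E$ or $u=\pm\sqrt r\,w_b$. On each of them $\tau\ge\max\{1,\Psi-2\ln n\}$. Define $C_k$, $V_k$ and $V^a$ as before, with $\Psi$ in place of $\Phi$.

Let $\Delta$ attain $V_k$ and write $\tau=\tau(\Delta)$. If $\Delta+\sigma$ attains $V^a$, then $\Psi(\Delta+\sigma/2)\ge V_k$. The cited inequality and the parallelogram law give
\[
V^a-V_k\ge\tfrac12\big(\|\sigma_\perp\|_q^2+r\|\sigma_T\|_2^2\big)\ge\tfrac1{10}\|\sigma\|_1^2,
\]
where the second step uses $\|\sigma\|_1\le\sqrt e\|\sigma_\perp\|_q+\sqrt{2r}\|\sigma_T\|_2$. Since $(w_a,\sigma)=-(w_a,\Delta)$, it follows from \eqref{eq:fourier} that
\[
V^a-V_k\ge g_a:=\frac{n\,(w_a,\Delta)^2}{10\,\nu}.
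\]
This also holds if $V^a=\infty$. The mean of the $g_a$ is at least $\tau/(10nr\nu)$, and $g_a\le\tau$ by \eqref{eq:lowrank}.

In place of $1/V$ we use
\[
h(V)=\exp\Big(-\int_0^V\frac{dx}{\max\{1,x-2\ln n\}}\Big).
\]
At $x=V_k+y$ with $y\ge0$, the denominator is at most $\tau+y$. So $h(V^a)/h(V_k)\le\tau/(\tau+g_a)\le1-g_a/(2\tau)$, and $\EE[h(V_m)]\le e^{-m/(20nr\nu)}$. If $C_m\ne\emptyset$, then $h(V_m)\ge h(2\ln n+n^2)=1/(en^4)$. Failure thus has probability at most $7n^6e^{-m/(20nr\nu)}$. A probability is at most its cube root, so Theorem~\ref{thm:refined} follows under \eqref{eq:fourier}.

\subsection{Tighter bounds in the general case}

Here the $H_a$ depend on $Z$ only through signs. This lets us treat the whole cone at once, by a method from the theory of $\ell_1$ subspace embeddings \cite{Talagrand,CP}.

Let $\epsilon_k$ be independent uniform signs. We use two published inequalities. The contraction principle \cite[Eq.~(4.20)]{LT} states that, for a bounded set of vectors $t\in\mathbbm{R}^m$ and a convex increasing function $G$,
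\[
\EE\,G\Big(\sup_t\sum_k\epsilon_k|t_k|\Big)\le\EE\,G\Big(\sup_t\sum_k\epsilon_kt_k\Big).
\]
The Golden--Thompson inequality states that $\tr e^{X+Y}\le\tr e^Xe^Y$ for Hermitian $X,Y$.

Take $K$, $B_a$, $D$ and $\theta=8\nu r/n$ from Section~\ref{sec:general}. All suprema below run over those $Z\in K$ with $\sum_a|(B_a,Z)|=1$. These satisfy $\|Z\|_1\le1$ by \eqref{eq:l1}. Failure implies
\[
R:=\sup_Z\sum_{k=1}^m\Big(\frac1N-|(B_{A_k},Z)|\Big)\ge\frac mN.
\]
Let $\lambda=1/(8\theta)$ and $\Gamma=\sum_k\epsilon_kB_{A_k}$. Write $1/N=\EE|(B_{A'_k},Z)|$ with independent copies $A_k'$. Jensen's inequality, a random exchange of $A_k$ with $A_k'$, and convexity give the first step in
\[
\EE\,e^{\lambda R}\le\EE\exp\Big(2\lambda\sup_Z\sum_k\epsilon_k|(B_{A_k},Z)|\Big)\le\EE\,e^{2\lambda\|\Gamma\|}.
\]
The second step is the contraction principle. Now apply Golden--Thompson to one summand at a time, as in \cite{AW}, and use $\cosh x\le1+x^2$ for $|x|\le1$:
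\begin{align*}
\EE\,e^{2\lambda\|\Gamma\|}\le2\,\EE\tr e^{2\lambda\Gamma}&\le2D\,\big\|\EE\cosh(2\lambda B_{A_1})\big\|^m\\
&\le2D\,e^{4\lambda^2\theta m/N}.
\end{align*}
By Markov's inequality, failure has probability at most $2De^{-m/(16N\theta)}$. As $D\le2n^2$ and $N\theta=8nr\nu$, this completes the proof of Theorem~\ref{thm:refined}.\hfill$\blacksquare$

\subsection{Real and non-Hermitian settings}

Section~\ref{sec:main} applies unchanged to real symmetric matrices, with $N=n(n+1)/2$.

Now let $\rho$ and the $w_a$ be arbitrary complex matrices, and let $\rho=U\Sigma V^\dagger$ be a compact singular value decomposition. Put $E=UV^\dagger$ and $\sigma_\perp=(\Id-UU^\dagger)\sigma(\Id-VV^\dagger)$, and read \eqref{eq:general} with $\P_T\sigma=\sigma-\sigma_\perp$ and $|(w_a,E)|^2$. The matrices $w_a,\ii w_a$ form an orthonormal basis for $\operatorname{Re}(\cdot,\cdot)$. Each sample reveals two of these $N=2n^2$ real coefficients, and we keep one of the two at random. The Hermitian matrices
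\[
J\sigma=\begin{pmatrix}0&\sigma\\\sigma^\dagger&0\end{pmatrix}
\]
satisfy $(Jw,\frac12J\sigma)=\operatorname{Re}(w,\sigma)$, $\|Jw\|=\|w\|$ and $\|\frac12J\sigma\|_1=\|\sigma\|_1$. In the definitions of $K$ and $B_a$, replace the blocks $\Delta$, $\Delta_\perp$ and $w_a$ by $\frac12J\Delta$, $\frac12J\Delta_\perp$ and $Jw_a$. The sum of $(Jw)^2$ over the real basis is $2n\Id$, so \eqref{eq:spread} still holds with $\theta=8\nu r/n$. Since $D\le2n+2n^2$, Theorem~\ref{thm:main} follows with a different absolute constant.

\section{Conclusion and outlook}

The proof of Theorem~\ref{thm:main} uses two properties of the recovery problem: the possible errors lie in a convex cone, and each of them is spread over the measurements in the sense of \eqref{eq:spread}. Convexity is what allows a single point, the minimizer of $\Phi$, to stand in for all the others. It also ties the argument to one fixed $\rho$, because the union of the cones $K_\rho$ is not convex. We have not addressed noisy data, nor whether a different choice of $L$ can remove the condition on $E$ for matrix entries.

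\end{document}
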